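# Gabor frames on Delone sets from rotation algebras and random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the time-frequency shifts of a single function along a Delone set in $\mathbb R^{2d}$ form a frame. For a regular model set satisfying an irrationality condition, we show that a Gabor frame with a Schwartz window exists if and only if the density is greater than one, and a Riesz sequence if and only if it is less than one. The condition holds for all but countably many dilates of any regular model set. For general Delone sets no density is sufficient. For every $d\ge2$ we construct Delone sets of arbitrarily large density that carry no Gabor frame with any square-integrable window. We apply both results to frames of magnetic translates in Landau levels.

*Keywords:* Gabor analysis, quasicrystals, operator algebras, random matrices. *MSC:* 42C15, 46L05, 52C23.

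## 1. Introduction

A basic problem in time-frequency analysis is to decide which point sets in phase space can be used for stable expansions of functions. Given $\Lambda\subset\mathbb R^{2d}$ and a window $g\in L^2(\mathbb R^d)$, the Gabor system $G(g,\Lambda)$ consists of the time-frequency shifts of $g$ by the points of $\Lambda$. If it is a frame, then the lower Beurling density of $\Lambda$ is at least one [RS, CDH], and the inequality is strict for Schwartz windows [AFK, GOR]. The existence problem asks for a converse: does a set of density greater than one carry a frame?

The problem is well understood in two situations. For $d=1$ the Gaussian gives a frame on every separated set of lower density greater than one [Lyu, SW]. For lattices in any dimension, Bekka showed that density at least one suffices for a window in $L^2$ [Bek]. Using Rieffel's results on projective modules over noncommutative tori [R3], Jakobsen and Luef obtained regular windows for all non-rational lattices of density greater than one [JL]; see also [BEV]. Rational lattices behave differently and can carry a topological obstruction to regular windows [ETV, DLT]. For $d\ge 2$, density does not decide whether the Gaussian gives a frame, even on lattices [GL].

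For aperiodic sets, the noncommutative torus is replaced by the $C^*$-algebra of the Delone groupoid. Kreisel used multi-window Gabor frames on quasicrystals to construct projective modules over this algebra [Kre]. Bourne and Mesland obtained frames of translates and Wannier bases by localising groupoid Morita equivalences [BM]. Duality relations for model sets were found by Matusiak [Mat], and necessary density conditions were derived from the groupoid by Enstad and Raum [ER].

These methods do not produce a Gabor frame with one window. A general element of the module is a window that varies with the local pattern of $\Lambda$. A genuine window is a constant section, and the constant sections do not form a submodule, so the cancellation and comparison theorems used for lattices do not apply to them. To our knowledge, for $d\geq2$ it was not known whether density greater than one suffices on quasicrystals, nor whether some large density suffices on all Delone sets.

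Our aim is to answer these two questions. The first has a positive answer for model sets outside an arithmetic resonance. The second has a negative answer, with no regularity assumed of the window.

### Outline and main results

Section 2 collects the results we need on Gabor systems, model sets and random matrices.

In Section 3 we define when a cut-and-project scheme is *non-rational*. For lattices this is the usual notion. For such a scheme we find Weyl operators that asymptotically commute with all weighted synthesis operators and generate an irrational rotation algebra. The important point is that these operators can be absorbed into the window. The construction combines Meyer's $\varepsilon$-dual sets [Mey] with the idea of approximately central matrix algebras from [BKR].

In Section 4 we place Gaussian random matrices inside this rotation algebra and apply a theorem of Haagerup and Thorbjørnsen [HT]. For a regular model set $\Lambda\subset\mathbb R^{2d}$ of a non-rational scheme, we obtain (Theorem 4.2 and Corollary 4.3)

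$$
\begin{aligned}
G(g,\Lambda)\text{ is a frame for some }g\in\mathcal S(\mathbb R^d)&\iff \operatorname{dens}\Lambda>1,\\
G(g,\Lambda)\text{ is a Riesz sequence for some }g\in\mathcal S(\mathbb R^d)&\iff \operatorname{dens}\Lambda<1.
\end{aligned}
$$

The window can be taken smooth and compactly supported, or a finite sum of Gaussians. The bounds can be taken arbitrarily close to $(\sqrt{\operatorname{dens}\Lambda}\pm1)^2$ in every dimension.

In Section 5 we show that for $m<d$ there are Delone sets in $\mathbb R^{2d}$ of arbitrarily large density on which no $m$ windows in $L^2(\mathbb R^d)$ generate a frame (Theorem 5.2). A randomly displaced lattice has this property almost surely. So the theorems of Bekka and of Lyubarskii, Seip and Wallstén have no common generalisation. We also show that non-rationality cannot be dropped from Theorem 4.2.

In Section 6 we restate the results for magnetic translates. We do not settle the existence problem for sets of finite local complexity that are not model sets.

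## 2. Preliminaries

### 2.1. Gabor systems

We write $\Xi=\mathbb R^d\times\mathbb R^d$, $e(t)=e^{2\pi it}$ and $\sigma((t,\omega),(t',\omega'))=\omega\cdot t'-t\cdot\omega'$. Inner products are linear on the right. The Weyl operators
$$(\pi(t,\omega)f)(s)=e\big(\omega\cdot(s-t/2)\big)f(s-t)$$
satisfy
$$\pi(z)\pi(z')=e\big(\sigma(z,z')/2\big)\pi(z+z')=e\big(\sigma(z,z')\big)\pi(z')\pi(z).\tag{2.1}$$

**Definition 2.1.** Let $\Lambda\subset\Xi$ be countable and $g=(g_1,\dots,g_m)$ with $g_p\in L^2(\mathbb R^d,\mathbb C^n)$. Put $G(g,\Lambda)=\{\pi(\lambda)g_p\}_{\lambda\in\Lambda,\,p\le m}$, with synthesis operator $Dc=\sum c_{\lambda,p}\pi(\lambda)g_p$. The system is a *frame* with bounds $0<A\le B$ if $A\le DD^*\le B$. It is a *Riesz sequence* with these bounds if $A\le D^*D\le B$.

By (2.1), translating $\Lambda$ does not change either property or the bounds. We use the following standard facts [Gro], where $\mathcal S=\mathcal S(\mathbb R^d)$.

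1. For $\varphi,f\in L^2$ we have $\int_\Xi|\langle\pi(z)\varphi,f\rangle|^2dz=\|\varphi\|^2\|f\|^2$.
2. For $\varphi,\psi\in\mathcal S$, the map $z\mapsto\pi(z)\varphi$ is continuous in $\mathcal S$, and $|\langle\pi(z)\varphi,\pi(z')\psi\rangle|$ decays rapidly in $|z-z'|$. For uniformly discrete $\Lambda$, the norm of the synthesis operator of $G(\varphi,\Lambda)$ is bounded by a Schwartz seminorm of $\varphi$.
3. There are $\varphi_0\in\mathcal S$ and a lattice $\Gamma_0\subset\Xi$ such that $G(\varphi_0,\Gamma_0)$ is a frame with $A=B=1$.

**Theorem 2.2** ([AFK, GOR]). *Let $m=n=1$ and $g\in\mathcal S$. If $G(g,\Lambda)$ is a frame, then the lower Beurling density of $\Lambda$ is greater than $1$. If it is a Riesz sequence, then the upper Beurling density is less than $1$.*

### 2.2. Model sets

A *Delone set* is a uniformly discrete and relatively dense subset of $\Xi$. We refer to [BG, Mey] for the following material.

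**Definition 2.3.** A *cut-and-project scheme* is a second countable locally compact abelian group $H$ together with a lattice $\mathcal L\subset\Xi\times H$ that projects injectively to $\Xi$ and densely to $H$. We write $\mathcal L=\{(y,y^*):y\in L\}$ and, for $W\subset H$,
$$\Lambda(W)=\{y\in L:y^*\in W\}.$$
This is a *regular model set* if $W$ is relatively compact, has non-empty interior and has boundary of measure zero.

The set $\Lambda(K)$ is uniformly discrete for every compact $K$. Lattices in $\Xi$ are the case $H=\{0\}$.

We normalise Haar measure on $H$ so that $\mathcal L$ has covolume one. If $h\in C_c(H)$, or $h=1_W$ with $W$ as above, then by [Sch, Moo]
$$\lim_{R\to\infty}R^{-2d}\sum_{y\in L\cap(z+[0,R]^{2d})}h(y^*)=\int_Hh\qquad\text{uniformly in }z\in\Xi.\tag{2.2}$$
In particular, both Beurling densities of $\Lambda(W)$ equal $\operatorname{dens}\Lambda(W)=|W|$.

**Lemma 2.4.** *Let $H'$ be a locally compact abelian group, $\mathcal M\subset\Xi\times H'$ a lattice and $U\subset H'$ a neighbourhood of $0$. Then the projection of $\mathcal M\cap(\Xi\times U)$ to $\Xi$ is relatively dense.*

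*Proof.* The group $\Xi$ acts minimally on the closure of its image in the compact group $(\Xi\times H')/\mathcal M$. Hence the $z$ with $(z,0)\in\mathcal M+B(0;1)\times(-U)$ form a relatively dense set. Each of them is within distance $1$ of the projection in question. ∎

### 2.3. Random matrices and rotation algebras

Let $Y_1^{(\ell)},\dots,Y_s^{(\ell)}$ be independent random $\ell\times\ell$ matrices whose entries are independent centred complex Gaussians of variance $1/\ell$.

**Theorem 2.5** ([HT], Theorem 0.1). *Let $a_1,\dots,a_s$ be bounded operators from one Hilbert space to another, such that all $a_i^*a_j$ lie in an exact $C^*$-algebra and $\sum a_ia_i^*\le1$. Put $S_\ell=\sum a_i\otimes Y_i^{(\ell)}$.*

*(i) If $\sum a_i^*a_i\le c$, then $\limsup_\ell\max\operatorname{sp}(S_\ell^*S_\ell)\le(\sqrt c+1)^2$ almost surely.*

*(ii) If $\sum a_i^*a_i=c\cdot1$ with $c\ge1$, then $\liminf_\ell\min\operatorname{sp}(S_\ell^*S_\ell)\ge(\sqrt c-1)^2$ almost surely.*

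We fix an irrational number $\theta$. Let $A_\theta$ be the universal $C^*$-algebra generated by unitaries $u,v$ with $uv=e(\theta)vu$. It is nuclear. By a *polynomial* in $A_\theta$ we mean a finite sum $\sum c_{jl}u^jv^l$ with $j,l\in\mathbb Z$.

The traces of the projections in $A_\theta$ are the numbers in $(\mathbb Z+\theta\mathbb Z)\cap[0,1]$, and Murray–von Neumann comparison of projections is decided by the trace [R1, PV, R2]. Given $\ell$, choose $t\in\mathbb Z+\theta\mathbb Z$ with $\frac1{\ell+1}<t<\frac1\ell$. The unit then splits into $\ell$ equivalent projections of trace $(\ell+1)t-1$ and $\ell+1$ equivalent projections of trace $1-\ell t$. So $M_\ell(\mathbb C)\oplus M_{\ell+1}(\mathbb C)$ embeds unitally in $A_\theta$.

**Proposition 2.6.** *Let $0<b<c_-\le c_+$ and $\varepsilon>0$. Consider finitely many families $(a_1,\dots,a_s)$. Suppose that in each family the $a_i^*a_j$ lie in an exact $C^*$-algebra and*
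$$c_-\le\sum a_i^*a_i\le c_+,\qquad\sum a_ia_i^*\le b.$$
*Then there are polynomials $y_1,\dots,y_s\in A_\theta$ such that, for each family, $S=\sum a_i\otimes y_i$ satisfies*
$$\big(\sqrt{c_-}-\sqrt b\big)^2-\varepsilon\le S^*S\le\big(\sqrt{c_+}+\sqrt b\big)^2+\varepsilon.$$

*Proof.* We first use the random matrices in place of the $y_i$. Theorem 2.5(i), applied to $b^{-1/2}a_i$, gives the upper bound asymptotically.

For the lower bound put $T=\sum a_i^*a_i$ and $\tilde a_i=(c_-/b)^{1/2}a_iT^{-1/2}$. Then $\sum\tilde a_i^*\tilde a_i=c_-/b$ and $\sum\tilde a_i\tilde a_i^*\le1$, so part (ii) applies to $\tilde S_\ell=\sum\tilde a_i\otimes Y_i^{(\ell)}$. Since $S_\ell=\tilde S_\ell\big((bT/c_-)^{1/2}\otimes1\big)$ and $bT/c_-\ge b$, the lower bound holds asymptotically as well.

Almost surely, both bounds hold with error $\varepsilon/2$ for all the families and all large $\ell$. Fix such an outcome and such an $\ell$. Embed $Y_i^{(\ell)}\oplus Y_i^{(\ell+1)}$ in $A_\theta$ and approximate it by a polynomial. ∎

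## 3. Rotation algebras from cut-and-project schemes

### 3.1. Non-rational schemes

Let $L^\circ$ be the set of $z\in\Xi$ for which there is a character $\chi_z\in\widehat H$ with
$$e(\sigma(z,y))=\chi_z(y^*)\qquad\text{for all }y\in L.\tag{3.1}$$
The character is unique because $L^*$ is dense. Up to conjugating $\chi_z$, the set $\mathcal L^\circ=\{(z,\chi_z):z\in L^\circ\}$ is the annihilator of $\mathcal L$. So it is a lattice in $\Xi\times\widehat H$, and $L^\circ$ is countable.

**Definition 3.1.** The scheme is *rational* if
$$\{x\in L\cap L^\circ:\ x^*\in U,\ \chi_x\in V\}$$
is relatively dense for all neighbourhoods $U$ of $0$ in $H$ and $V$ of $1$ in $\widehat H$. Otherwise it is *non-rational*.

In particular, the scheme is non-rational whenever $L\cap L^\circ$ does not span $\Xi$.

**Examples 3.2.**

(i) If $H=\{0\}$, then $L^\circ$ is the adjoint lattice. The scheme is rational exactly when $L\cap L^\circ$ has finite index in $L$, that is, when $\sigma(L,L)\subset\mathbb Q$.

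(ii) Dilation by $\alpha>0$ replaces $L$ and $L^\circ$ by $\alpha L$ and $\alpha^{-1}L^\circ$. As both groups are countable, $\alpha L\cap\alpha^{-1}L^\circ=\{0\}$ for all but countably many $\alpha$. So all but countably many dilates of any scheme are non-rational.

(iii) Let $\tau$ be the golden ratio and $v_1,\dots,v_{2d}$ a basis of $\Xi$. Let $L=\sum\mathbb Z[\tau]v_j$, with $H=\mathbb R^{2d}$ and $y\mapsto y^*$ given by Galois conjugation of the coordinates. Every $z\in L^\circ$ satisfies $\sigma(z,v_j)\in\mathbb Q(\sqrt5)$ for all $j$. Hence the scheme is non-rational as soon as one number $\sigma(v_i,v_j)$ lies outside $\mathbb Q(\sqrt5)$.

We call $(x_k,z_k)\in L\times L^\circ$ a *null sequence* if
$$x_k^*\to0,\qquad\chi_{z_k}\to1,\qquad z_k-x_k\to0.$$
Null sequences form a group under termwise addition.

**Lemma 3.3.** *If the scheme is non-rational, then there are null sequences $(x_k,z_k)$ and $(x_k',z_k')$ with*
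$$e(\sigma(z_k,z_k'))\to e(\theta),\qquad e(-\sigma(x_k,x_k'))\to e(\theta).$$

*Proof.* For neighbourhoods $U$ and $V$ and for $\varepsilon>0$, put
$$P(U,V,\varepsilon)=\{(x,z)\in L\times L^\circ:\ x^*\in U,\ \chi_z\in V,\ |z-x|<\varepsilon\}.$$
In the coordinates $(z;\,z-x,x^*,\chi_z)$, the group $\mathcal L\times\mathcal L^\circ$ is a lattice in $\Xi\times(\Xi\times H\times\widehat H)$. By Lemma 2.4, the second components $z$ of $P(U,V,\varepsilon)$ are relatively dense.

Fix $\varepsilon>0$. Take $U$ and $V$ so small that the set in Definition 3.1 is not relatively dense, and that $|\chi(h)-1|<\varepsilon$ for $h\in U$, $\chi\in V$. Then for every $\varepsilon'>0$ the set $P(U,V,\varepsilon')$ contains a pair with $x\ne z$.

Choose $R\ge1$ such that every ball of radius $R$ contains a second component of $P(U,V,\varepsilon)$. Next choose $(x,z)\in P(U,V,\varepsilon/R)$ with $x\neq z$. The linear functional $\sigma(z-x,\cdot)$ is surjective and has norm less than $\varepsilon/R$. So there is $(x',z')\in P(U,V,\varepsilon)$ with $|\sigma(z-x,z')-\theta|\le\varepsilon$. By (3.1),
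$$e(\sigma(z,z'))=e(\sigma(z-x,z'))\,\overline{\chi_{z'}(x^*)},$$
which is within $(2\pi+1)\varepsilon$ of $e(\theta)$. Letting $\varepsilon$, $U$ and $V$ shrink gives the null sequences and the first limit.

The second limit follows from
$$\sigma(z,z')+\sigma(x,x')=\sigma(z-x,z'-x')+\sigma(z,x')+\sigma(x,z'),$$
because by (3.1) each term on the right tends to $0$ modulo $\mathbb Z$. ∎

### 3.2. Weighted synthesis operators

For $w\in C_c(H)$ and $\varphi\in\mathcal S$, define $D^w_\varphi:\ell^2(L)\to L^2(\mathbb R^d)$ and $M_w:\ell^2(L)\to\ell^2(L)$ by
$$D^w_\varphi\delta_y=w(y^*)\pi(y)\varphi,\qquad M_w\delta_y=w(y^*)\delta_y.$$
If $w$ is supported in a compact set $K$, then fact 2 of Section 2.1 gives
$$\|D^w_\varphi\|\le\|w\|_\infty\,|\varphi|_K\tag{3.2}$$
for a continuous seminorm $|\cdot|_K$ on $\mathcal S$.

Fix a compact set $K\subset H$ and put $\mathfrak h=L^2(\mathbb R^d)\oplus\ell^2(L)$. Let $\mathcal B\subset B(\mathfrak h)$ be the $C^*$-algebra generated by the projections onto the two summands and by all $D^w_\varphi$ and $M_w$ with $\operatorname{supp}w\subset K$.

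**Lemma 3.4.** *The algebra $\mathcal B$ is exact.*

*Proof.* On $\ell^2(L\setminus\Lambda(K))$ the algebra acts by scalars, so it suffices to consider its restriction to $L^2(\mathbb R^d)\oplus\ell^2(\Lambda(K))$. The analysis operator $J:L^2(\mathbb R^d)\to\ell^2(\Gamma_0)$ of the frame in fact 3 is an isometry. Conjugation by $J\oplus1$ turns each generator into a matrix indexed by $\Gamma_0\sqcup\Lambda(K)$ with rapid off-diagonal decay.

Each unit cube of $\Xi$ contains at most $N$ points of this index set, for some $N$. So the matrices lie in $M_N(\ell^\infty(\mathbb Z^{2d})\rtimes\mathbb Z^{2d})$. This algebra is nuclear, and subalgebras of nuclear algebras are exact [BO]. ∎

Let $\mathcal Q=\ell^\infty(\mathbb N,B(\mathfrak h))/c_0(\mathbb N,B(\mathfrak h))$, and write $[X_k]$ for the class of a bounded sequence. The next result says that coefficients from $A_\theta$ can be absorbed into the window.

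**Proposition 3.5.** *Suppose that the scheme is non-rational. There is a unital $*$-homomorphism $\Phi:\mathcal B\otimes A_\theta\to\mathcal Q$, with $\Phi(b\otimes1)=[b]$, that has the following property. For every polynomial $y\in A_\theta$ there are finite linear combinations $Y_k$ of Weyl operators such that*
$$\Phi(D^w_\varphi\otimes y)=\big[D^w_{Y_k\varphi}\big]$$
*for all $\varphi\in\mathcal S$ and all $w\in C_c(H)$ supported in $K$.*

*Proof.* For $(x,z)\in L\times L^\circ$ write $\pi(z)=c\,\pi(x)\pi(z-x)$ with $|c|=1$. Define a unitary on $\ell^2(L)$ by
$$R(x,z)\delta_\lambda=c\,e(\sigma(\lambda,x)/2)\,\delta_{\lambda+x},\qquad\lambda\in L.$$
We can evaluate $\pi(\lambda)\pi(z)\varphi$ in two ways, either commuting $\pi(z)$ to the left by (3.1), or combining $\pi(\lambda)$ with $\pi(x)$. This gives
$$\pi(z)\,D_\varphi^{w\overline{\chi_z}}=D^w_{\pi(z)\varphi}=D^{w(\cdot-x^*)}_{\pi(z-x)\varphi}\,R(x,z).$$
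Along a null sequence, $w\overline{\chi_{z_k}}$ and $w(\cdot-x_k^*)$ converge uniformly to $w$, with supports in a fixed compact set, and $\pi(z_k-x_k)\varphi\to\varphi$ in $\mathcal S$. By (3.2),
$$\big\|D^w_{\pi(z_k)\varphi}-\pi(z_k)D^w_\varphi\big\|\to0,\qquad\big\|D^w_{\pi(z_k)\varphi}-D^w_\varphi R(x_k,z_k)\big\|\to0.\tag{3.3}$$
Also $R(x,z)M_wR(x,z)^*=M_{w(\cdot-x^*)}$. Hence the unitary $[\pi(z_k)\oplus R(x_k,z_k)]\in\mathcal Q$ commutes with every generator of $\mathcal B$, and so with $\mathcal B$.

Let $\tilde u$ and $\tilde v$ be the unitaries obtained in this way from the two null sequences of Lemma 3.3. A direct calculation gives
$$R(x,z)R(x',z')=e(-\sigma(x,x'))\,R(x',z')R(x,z).$$
Together with (2.1) and Lemma 3.3, this shows that $\tilde u\tilde v=e(\theta)\tilde v\tilde u$. We therefore have commuting representations of $\mathcal B$ and $A_\theta$ in $\mathcal Q$. As $A_\theta$ is nuclear, they define $\Phi$.

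By linearity it remains to treat $y=u^jv^l$. Put $Y_k=\pi(z_k)^j\pi(z_k')^l$, so that $\Phi(D^w_\varphi\otimes y)=[Y_kD^w_\varphi]$. The operator $Y_k$ is a unimodular multiple of $\pi(jz_k+lz_k')$, and $(jx_k+lx_k',\,jz_k+lz_k')$ is a null sequence. The first limit in (3.3) gives $[Y_kD^w_\varphi]=[D^w_{Y_k\varphi}]$. ∎

## 4. Gabor frames and Riesz sequences for model sets

### 4.1. Averaging over windows

The density enters the argument through the following lemma. It supplies the two sums that appear in Proposition 2.6.

**Lemma 4.1.** *Let $\varphi\in\mathcal S$ with $\|\varphi\|=1$, let $\eta>0$, and let finitely many real functions $w\in C_c(H)$ be given. There are multiples $\varphi_1,\dots,\varphi_s$ of time-frequency shifts of $\varphi$ such that, for each $w$,*
$$\Big\|\sum_iD^w_{\varphi_i}(D^w_{\varphi_i})^*-\int_Hw^2\Big\|<\eta,\qquad\Big\|\sum_i(D^w_{\varphi_i})^*D^w_{\varphi_i}-M_w^2\Big\|<\eta.$$

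*Proof.* Write $D_\zeta=D^w_{\pi(\zeta)\varphi}$ and $C_R=[0,R]^{2d}$. For $f\in L^2(\mathbb R^d)$,
$$R^{-2d}\int_{C_R}\|D_\zeta^*f\|^2d\zeta=\int_\Xi h_R(z)\,|\langle\pi(z)\varphi,f\rangle|^2dz,\qquad h_R(z)=R^{-2d}\sum_{y\in L\cap(z-C_R)}w(y^*)^2.$$
By (2.2), $h_R\to\int w^2$ uniformly. So by fact 1 of Section 2.1, the average of $D_\zeta D_\zeta^*$ over $C_R$ converges in norm to $\int w^2$.

The $(y,y')$ entry of $D_\zeta^*D_\zeta$ is
$$w(y^*)w(y'^*)\,e(\sigma(y'-y,\zeta))\,\langle\pi(y)\varphi,\pi(y')\varphi\rangle.$$
The diagonal part is $M_w^2$. For $y\ne y'$, the average of the exponential over $C_R$ has modulus at most $(\pi R|y-y'|_\infty)^{-1}$. Since $\Lambda(\operatorname{supp}w)$ is uniformly discrete, the Schur test shows that the average of $D_\zeta^*D_\zeta$ is $M_w^2+O(1/R)$ in norm.

Fix a large $R$. By (3.2), $\zeta\mapsto D_\zeta$ is norm-continuous, so both averages are approximated by Riemann sums over a fine grid $\zeta_1,\dots,\zeta_s$. Take $\varphi_i=s^{-1/2}\pi(\zeta_i)\varphi$. ∎

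### 4.2. The existence theorem

We allow several vector-valued windows, as this costs nothing and is needed in Section 6.

**Theorem 4.2.** *Let $\Lambda\subset\mathbb R^{2d}$ be a regular model set of a non-rational scheme. Let $m,n\ge1$ and suppose that*
$$\kappa=\frac mn\operatorname{dens}\Lambda\ne1.$$
*Let $0\ne\varphi\in\mathcal S$ and $0<\varepsilon<(\sqrt\kappa-1)^2$. Then there are $g_1,\dots,g_m\in\mathcal S(\mathbb R^d,\mathbb C^n)$, whose components are finite linear combinations of time-frequency shifts of $\varphi$, such that $G(g,\Lambda)$ is a frame if $\kappa>1$ and a Riesz sequence if $\kappa<1$. In both cases it has the bounds*
$$A=(\sqrt\kappa-1)^2-\varepsilon,\qquad B=(\sqrt\kappa+1)^2+\varepsilon.$$

*Proof.* Let $\Lambda=\Lambda(W)$, assume $\|\varphi\|=1$, and let $\eta>0$ be small. By regularity there are $w_\pm\in C_c(H)$ with
$$0\le w_-\le1_W\le w_+\le1,\qquad\Big|\frac mn\int w_\pm^2-\kappa\Big|<\eta.$$
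We use the algebra $\mathcal B$ for $K=\operatorname{supp}w_+$.

Choose $\varphi_i$ by Lemma 4.1 for both weights, with error $\eta\min(1,n/m)$. Let $e_{qp}$ be the $n\times m$ matrix units. For $\iota=(i,q,p)$ and $w=w_\pm$ put
$$a^w_\iota=n^{-1/2}D^w_{\varphi_i}\otimes e_{qp}:\ \ell^2(L)\otimes\mathbb C^m\to L^2(\mathbb R^d)\otimes\mathbb C^n.$$
Then
$$\Big\|\sum_\iota a_\iota^w(a_\iota^w)^*-\kappa\Big\|\le2\eta,\qquad\Big\|\sum_\iota(a_\iota^w)^*a^w_\iota-M_w^2\Big\|\le\eta.\tag{4.1}$$
These operators are matrices over $\mathcal B$, so Lemma 3.4 gives the exactness required in Proposition 2.6.

Given polynomials $y_\iota\in A_\theta$, put $T^w=\sum a_\iota^w\otimes y_\iota$. Let $Y_{\iota,k}$ be the operators that Proposition 3.5 associates with $y_\iota$, and define
$$g^{(k)}_p=n^{-1/2}\sum_{i,q}(Y_{(i,q,p),k}\,\varphi_i)\otimes e_q,$$
where $e_1,\dots,e_n$ is the standard basis of $\mathbb C^n$. These windows have the required form and do not depend on $w$. Let $D_k^w$ be the weighted synthesis operator
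$$D_k^w(\delta_y\otimes e_p)=w(y^*)\pi(y)g_p^{(k)}.$$
Applying $\Phi$ entrywise, we have
$$\Phi(T^w)=[D^w_k].\tag{4.2}$$
It remains to choose the $y_\iota$.

Suppose that $\kappa>1$. Apply Proposition 2.6 to the two families $(a_\iota^{w_\pm})^*$, with $c_\pm=\kappa\pm2\eta$ and $b=1+\eta$. Let the $y_\iota$ be the adjoints of the resulting polynomials. If $\eta$ is small enough, we can arrange that
$$A+\varepsilon/2\le T^w(T^w)^*\le B-\varepsilon/2\qquad\text{for }w=w_\pm.$$
By (4.2), $A\le D_k^w(D_k^w)^*\le B$ for both weights and all large $k$. Since $w_-^2\le1_W\le w_+^2$, the frame operator of $G(g^{(k)},\Lambda)$ lies between $D_k^{w_-}(D_k^{w_-})^*$ and $D_k^{w_+}(D_k^{w_+})^*$. This proves the first case.

Suppose that $\kappa<1$, and put $w=w_+$. The sum $\sum(a_\iota^w)^*a_\iota^w$ is not bounded below, so we enlarge the family. Choose an integer $N\geq1/\kappa$ and add $N$ copies of $\ell^2(L)\otimes\mathbb C^m$ to the target space. For $j\le N$, let $a_j'$ be the operator $N^{-1/2}(1-M_w^2)^{1/2}$, mapping into the $j$th copy.

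By (4.1), the enlarged family satisfies the hypotheses of Proposition 2.6 with $c_\pm=1\pm\eta$ and $b=\kappa+2\eta$. The new ranges are orthogonal to each other and to the old ones. So for small $\eta$ we obtain polynomials $y_\iota$ and an element $y'\in A_\theta$ with
$$A+\varepsilon/2\le(T^w)^*T^w+(1-M_w^2)\otimes y'\le B-\varepsilon/2.$$
Let $P$ be the projection onto $\ell^2(\Lambda)\otimes\mathbb C^m$. We have $P(1-M_w^2)=0$ because $w=1$ on $W$. Applying $\Phi$ and compressing by $[P]$ therefore gives
$$AP\le P(D_k^w)^*D_k^wP\le BP$$
for all large $k$. The restriction of $D_k^w$ to the range of $P$ is the synthesis operator of $G(g^{(k)},\Lambda)$, which proves the second case. ∎

Combining this with Theorem 2.2 and Example 3.2(ii), we obtain the converse to the density theorem.

**Corollary 4.3.** *Let $\Lambda\subset\mathbb R^{2d}$ be a regular model set of a non-rational scheme.*

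*(i) There is $g\in\mathcal S$ such that $G(g,\Lambda)$ is a frame if and only if $\operatorname{dens}\Lambda>1$.*

*(ii) There is $g\in\mathcal S$ such that $G(g,\Lambda)$ is a Riesz sequence if and only if $\operatorname{dens}\Lambda<1$.*

*In both cases $g$ can be chosen in $C_c^\infty(\mathbb R^d)$. For an arbitrary regular model set, these statements hold for all but countably many of its dilates.*

For $H=\{0\}$ this recovers the existence theorem of [JL] for non-rational lattices. The only $K$-theoretic input in our proof concerns the single algebra $A_\theta$.

## 5. Obstructions to Gabor frames from Chern classes

### 5.1. Common zeros

The following lemma is the several-variable form of the fact that a continuous Zak transform has a zero. Common zeros of quasi-periodic functions are also the source of the lattice obstruction in [DLT].

**Lemma 5.1.** *Let $F:\mathbb R^{2m}\to\mathbb C^m$ be continuous and satisfy*
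$$F(\zeta+\nu)=e\Big(\frac{\nu_1\cdot\nu_2+\sigma(\nu,\zeta)}2\Big)F(\zeta),\qquad\nu=(\nu_1,\nu_2)\in\mathbb Z^m\times\mathbb Z^m.\tag{5.1}$$
*Then $F$ has a zero in $[0,1]^{2m}$.*

*Proof.* The factor in (5.1) defines a line bundle $E$ over $\mathbb T^{2m}$, and $F$ is a section of $E^{\oplus m}$. The bundle $E$ is the exterior tensor product of $m$ line bundles of degree $\pm1$ over $\mathbb T^2$. So $c_m(E^{\oplus m})=c_1(E)^m$ is $\pm m!$ times the fundamental class. A nowhere vanishing section would force this class to be zero. ∎

### 5.2. Delone sets without Gabor frames

Let $1\le m<d$. Write $\Xi=\Xi_1\times\Xi_2$, where $\Xi_1=\mathbb R^{2m}$ carries the first $m$ time and the first $m$ frequency coordinates. For $0<\delta\le1$ put
$$I=(2\mathbb Z)^{2m}\times(\delta\mathbb Z)^{2(d-m)},\qquad C=[0,1]^{2m}\subset\Xi_1,\qquad\Omega=C^I.$$
Each $\zeta=(\zeta_j)_{j\in I}\in\Omega$ defines a displaced lattice
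$$\Lambda_\zeta=\{j+\zeta_j:j\in I\}.$$
This is a $\delta$-separated Delone set. Both of its Beurling densities equal $4^{-m}\delta^{-2(d-m)}$, which is as large as we like for small $\delta$.

The group $I$ acts on the compact space $\Omega$ by shifts, and this corresponds to translating $\Lambda_\zeta$. If the $\zeta_j$ are independent and uniformly distributed in $C$, then the orbit of $\zeta$ is almost surely dense.

**Theorem 5.2.** *Let $1\le m<d$, and let $\zeta\in\Omega$ have a dense orbit. There are no $g_1,\dots,g_m\in L^2(\mathbb R^d)$ for which $G(g,\Lambda_\zeta)$ is a frame. In particular, for every $d\ge2$ there are Delone sets in $\mathbb R^{2d}$ of arbitrarily large density that carry no Gabor frame.*

*Proof.* Suppose that $G(g,\Lambda_\zeta)$ is a frame with bounds $A$ and $B$. For $f\in L^2(\mathbb R^d)$ define the continuous function
$$Vf:\Xi\to\mathbb C^m,\qquad Vf(z)=\big(\langle\pi(z)g_p,f\rangle\big)_{p=1}^m.$$

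We first show that
$$A\|f\|^2\le\sum_{j\in I}|Vf(j+\xi_j)|^2\le B\|f\|^2\qquad\text{for every }\xi\in\Omega.\tag{5.2}$$
This holds on the orbit of $\zeta$. Finite partial sums are continuous in $\xi$, so the upper bound holds on all of $\Omega$. Choosing each $\xi_j$ to be a maximiser, we get
$$\sum_{j\in I}\max_{j+C}|Vf|^2\le B\|f\|^2.$$
The series in (5.2) therefore converges uniformly on $\Omega$. Its sum is continuous, and so the lower bound also holds on all of $\Omega$.

For $\nu\in\mathbb Z^{2m}\subset\Xi_1$ put $\rho(\nu)=e(\nu_1\cdot\nu_2/2)\pi(\nu)$. This is a unitary representation of $\mathbb Z^{2m}$, and (2.1) gives
$$V(\rho(\nu)f)(z+\nu)=e\Big(\frac{\nu_1\cdot\nu_2+\sigma(\nu,z)}2\Big)Vf(z).\tag{5.3}$$
The vectors $\rho(\nu)1_{[0,1]^d}$ are orthonormal. Taking their normalised sum over a large cube, we find for any $\varepsilon>0$ a unit vector $f$ with
$$\|f-\rho(\nu)f\|\le\varepsilon\qquad\text{for all }\nu\in\{0,1\}^{2m}.$$

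Let $h(\xi)=\prod_{l=1}^{2m}\max(0,1-|\xi_l|)$, so that the integer translates of $h$ form a partition of unity on $\Xi_1$. For $j\in I$ define
$$F_j(\xi)=\sum_{\nu\in\mathbb Z^{2m}}h(\xi-\nu)\,V(\rho(\nu)f)(j+\xi),\qquad\xi\in\Xi_1.$$
The sum is locally finite, so $F_j$ is continuous. As $\sigma(\nu,j)\in2\mathbb Z$, Equation (5.3) shows that $F_j$ satisfies (5.1). By Lemma 5.1, it vanishes at some $\xi_j\in C$.

On $C$ only the terms with $\nu\in\{0,1\}^{2m}$ contribute. Hence
$$|Vf(j+\xi_j)|=|Vf(j+\xi_j)-F_j(\xi_j)|\le\sum_{\nu\in\{0,1\}^{2m}}\big|V(f-\rho(\nu)f)(j+\xi_j)\big|.$$
We take the $\ell^2$-norm over $j$. The lower bound in (5.2) applies on the left and the upper bound on the right, giving $\sqrt A\le4^m\sqrt B\,\varepsilon$. Since $\varepsilon$ is arbitrary, this is a contradiction. ∎

The functions $F_j$ play the role of smoothed Zak transforms, a device used for rough windows in quantitative Balian–Low theorems [NO]. Here their zeros may move from cell to cell, and the set $\Lambda_\zeta$ is able to follow them.

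**Remark 5.3.** The obstruction comes from using the same windows at every point. Let $\Lambda$ be any Delone set of lower density greater than one, and choose $\alpha<1$ with $\alpha^{-2d}$ below that density. Counting points in large cubes gives an injection $\alpha\mathbb Z^{2d}\to\Lambda$ with bounded displacement. It transports the Gaussian frame on $\alpha\mathbb Z^{2d}$ to a frame $\{\pi(\lambda)g_\lambda\}$ with the $g_\lambda$ in a bounded subset of $\mathcal S$.

### 5.3. Rational schemes

**Proposition 5.4.** *Let $d\ge2$. For every $\kappa\in(1,d)$ there is a regular model set in $\mathbb R^{2d}$ of density $\kappa$, with no periods, that carries no Gabor frame with a Schwartz window.*

*Proof.* Let $v=(1/d,0,\dots,0)$ and $\Gamma=\mathbb Z^{2d}+\mathbb Zv$, a lattice of density $d$. For $g\in\mathcal S$, the system $G(g,\Gamma)$ agrees up to phases with the system on $\mathbb Z^{2d}$ generated by the $d$ windows $g_p=\pi(pv)g$, $1\le p\le d$.

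The Zak transform $Zf(t,\omega)=\sum_{l\in\mathbb Z^d}f(t-l)e(l\cdot\omega)$ turns its frame operator into multiplication by $\sum_p|Zg_p|^2$ [Gro]. The continuous functions $e(t\cdot\omega/2)\overline{Zg_p(t,\omega)}$ satisfy (5.1), so they have a common zero by Lemma 5.1. Hence the lower frame bound fails on $\Gamma$, and so on every subset of $\Gamma$.

Now take $L=\Gamma$ and $H=\mathbb R/\mathbb Z$, with $y\mapsto y^*$ an injective homomorphism. Let $W$ be an arc of length $\kappa/d$. Then $\Lambda(W)\subset\Gamma$ has the required properties. ∎

## 6. Frames of magnetic translates

Let $H_0=\sum_j(-i\partial_j-A_j)^2$ act on $L^2(\mathbb R^{2d})$, with a constant non-degenerate magnetic field. It commutes with the magnetic translations $U_x$. These satisfy $U_xU_{x'}=e(\sigma(\Theta x,\Theta x'))U_{x'}U_x$ for a linear isomorphism $\Theta:\mathbb R^{2d}\to\Xi$. Multiplying the field by $t>0$ multiplies $\Theta$ by $\sqrt t$.

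We recall the usual separation into guiding centre and cyclotron variables. There is a metaplectic unitary $L^2(\mathbb R^{2d})\to L^2(\mathbb R^d)\otimes L^2(\mathbb R^d)$ that preserves Schwartz functions [Fol]. It takes $U_x$ to $\pi(\Theta x)\otimes1$, up to a phase, and $H_0$ to a harmonic oscillator in the second factor.

So the spectral subspace $\mathfrak h_\Delta$ of a finite non-empty set $\Delta$ of Landau levels is identified with $L^2(\mathbb R^d,\mathbb C^n)$ for some $n$. Its density of states is $\varrho_\Delta=n|\det\Theta|$.

In [BM], the vector attached to a site of a Delone set is obtained by localising a module element, and it depends on the pattern around that site. For $H_0$ we can use the translates of fixed functions.

**Corollary 6.1.**

*(i) Let $\Lambda\subset\mathbb R^{2d}$ be a regular model set, and fix the field up to its strength. For all but countably many strengths, the following holds for every $\Delta$ and $m$. If $m\operatorname{dens}\Lambda>\varrho_\Delta$, then there are Schwartz functions $w_1,\dots,w_m\in\mathfrak h_\Delta$ such that $\{U_\lambda w_p\}_{\lambda\in\Lambda,\,p\le m}$ is a frame of $\mathfrak h_\Delta$. If $m\operatorname{dens}\Lambda<\varrho_\Delta$, they can be chosen to give a Riesz sequence.*

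*(ii) If $m<d$, then for every field there are Delone sets of arbitrarily large density along which the magnetic translates of $m$ functions in $\mathfrak h_\Delta$ never form a frame of $\mathfrak h_\Delta$.*

*Proof.* The set $\Theta\Lambda$ is a regular model set of density $\operatorname{dens}\Lambda/|\det\Theta|$. By Example 3.2(ii), its scheme is non-rational for all but countably many strengths. Part (i) is then Theorem 4.2.

For (ii), take $\Theta^{-1}\Lambda_\zeta$ with $\Lambda_\zeta$ as in Theorem 5.2. The first components of a frame of $L^2(\mathbb R^d,\mathbb C^n)$ would form a frame of $L^2(\mathbb R^d)$. ∎
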